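\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{repthm}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newtheorem*{blankdfn}{Definition}

\newcommand{\HOM}{\mathbb{H}\mathrm{om}}
\newcommand{\FR}{\mathfrak}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ad}{Ad}

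\begin{document}

\title{Choquet Simplices of Homomorphisms into McDuff Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkinson proved that the space $\HOM_w(\A,M)$ of unital $*$-homomorphisms from a separable unital $C^*$-algebra into a separable McDuff II$_1$-factor, modulo weak approximate unitary equivalence, is a closed, bounded, convex subset of a separable Banach space. We prove that it is always a Choquet simplex, and we list the simplices that occur up to affine isomorphism. A class is extreme exactly when one of its representatives has factorial relative commutant. For $M=R$ the sets that occur are, up to affine homeomorphism, exactly the zero sets of nonnegative upper semicontinuous affine functions on compact metrizable simplices. For general $M$, every inverse limit of a sequence of simplices of probability densities occurs. Consequently $\HOM_w(\A,M)$ can be nonempty without having an extreme point, and it need not be a face of $\HOM(\A,M^\cU)$. Finally, only McDuff targets admit a functorial convex structure.

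\smallskip

\noindent\textbf{Keywords.} $C^*$-algebra, II$_1$-factor, Choquet simplex, approximate unitary equivalence, trace, property (T).
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the convex set $\HOM_w(\A,M)$, which S. Atkinson introduced in \cite{atk} as a separable counterpart of N. Brown's space $\HOM(N,R^\cU)$ from \cite{topdyn}.

\begin{blankdfn}
Let $\A$ be a separable unital $C^*$-algebra and $N$ a separable II$_1$-factor. For $*$-homomorphisms $\pi,\rho:\A\to N$ we write $\pi\sim\rho$ if there are unitaries $u_n\in N$ with $\|\pi(a)-u_n\rho(a)u_n^*\|_2\to0$ for all $a\in\A$. The classes $[\pi]$ of unital $*$-homomorphisms form the space $\HOM_w(\A,N)$. A sequence of classes converges when suitable representatives converge pointwise in $\|\cdot\|_2$.
\end{blankdfn}

The main theorem of \cite{atk} realizes $\HOM_w(\A,M)$, for McDuff $M$, as a closed, bounded, convex subset of a separable Banach space. It does not say which such sets occur. Atkinson identifies the set with the trace simplex $T(\A)$ when $\A$ is nuclear, and with the face of uniformly amenable traces when $M$ is the hyperfinite factor $R$. In general a class is not determined by its trace, and the set is not compact. Our first theorem says that it is a simplex all the same.

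\begin{blankdfn}
A convex set, not necessarily compact, is a \emph{Choquet simplex} if it is a base of a cone $C$ such that $C-C$, ordered by $C$, is a vector lattice.
\end{blankdfn}

\begin{repthm}{simplex}
For every $\A$ and every McDuff $M$, the set $\HOM_w(\A,M)$ is a Choquet simplex. Each of its points is the barycenter of at most one Borel probability measure carried by the extreme points.
\end{repthm}

The closest earlier results concern exact unitary equivalence, which is the relation used for ultrapower targets. Brown showed that $[\pi]\in\HOM(N,R^\cU)$ is extreme if and only if $\pi(N)'\cap R^\cU$ is a factor \cite{topdyn}. Atkinson showed that the finite-dimensional minimal faces of that space are simplices \cite{faces}. Chirvasitu proved that homomorphisms modulo exact unitary equivalence form a Dedekind complete lattice \cite{chir}. Such results do not simply restrict to $\HOM_w(\A,M)$, because this set need not be a face of $\HOM(\A,M^\cU)$ (Example \ref{notface}). We have to decide which cut-downs of $\pi$ by projections of $\pi(\A)'\cap M^\cU$ come from homomorphisms into $M$. The answer is that the center-valued trace of the projection must be a constant sequence. This also leads to a version of Brown's criterion with no ultrapower in it.

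\begin{repthm}{extreme}
A class $[\pi]\in\HOM_w(\A,M)$ is extreme if and only if $\rho(\A)'\cap M$ is a factor for some $\rho\in[\pi]$. In that case the same holds for comeagerly many $\rho\in[\pi]$.
\end{repthm}

We then turn to converses of Theorem \ref{simplex}. It was observed in \cite{atk}, using \cite{blackadar}, that every compact metrizable simplex occurs. For the hyperfinite target we find the exact range.

\begin{repthm}{rangeR}
Up to affine homeomorphism, the sets $\HOM_w(\A,R)$ are exactly the sets $\{x\in\Delta:h(x)=0\}$, where $\Delta$ is a compact metrizable Choquet simplex and $h:\Delta\to[0,\infty)$ is affine and upper semicontinuous.
\end{repthm}

Other targets give new sets. For a standard probability space $\Omega$, possibly with atoms, let $D(\Omega)$ be the set of probability densities in $L^1(\Omega)$, with the norm topology.

\begin{repthm}{realize}
The inverse limit of any sequence of affine maps $D(\Omega_1)\leftarrow D(\Omega_2)\leftarrow\cdots$ is affinely homeomorphic to $\HOM_w(\A,M)$ for some $\A$ and some McDuff $M$.
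\end{repthm}

\noindent Since $D([0,1])$ has no extreme points, ``at most one'' cannot be improved to ``exactly one'' in Theorem \ref{simplex}.

If the topology is disregarded, we obtain a complete list for arbitrary targets. For cardinals $\kappa$ and $\lambda$, let $D_{\kappa,\lambda}$ be the set of probability densities on a disjoint union of $\kappa$ atoms and $\lambda$ copies of $[0,1]$. Put $\FR{c}=2^{\aleph_0}$.

\begin{repthm}{list}
Up to affine isomorphism, the sets $\HOM_w(\A,M)$ are exactly $D_{\FR{c},\FR{c}}$ and the sets $D_{\kappa,\lambda}$ with $\kappa\leq\aleph_0$ and $\lambda\in\{0,1,\FR{c}\}$.
\end{repthm}

\noindent We do not obtain a classification up to affine homeomorphism for arbitrary targets. Example \ref{excluded} rules out the obvious guess: some closed bounded simplices in $\ell^1$ never occur.

Lastly, Theorem \ref{mcduff} shows that the McDuff hypothesis in Atkinson's theorem is necessary for a functorial convex structure. Section 7 of \cite{atk} poses four questions. Theorem \ref{extreme} answers Question 7.1, Examples \ref{notface} and \ref{noext} answer Questions 7.2 and 7.3 in the negative, and Theorem \ref{mcduff} answers the convexity part of Question 7.4. (Numbers refer to the arXiv version of \cite{atk}.)

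The sections are as follows. \textbf{\S\ref{prelim} Preliminaries:} We fix notation and describe the cone over $\HOM_w(\A,M)$. \textbf{\S\ref{structure} Simplex Structure:} We compute the order intervals of the cone and prove Theorem \ref{simplex}. \textbf{\S\ref{extpts} Extreme Points:} A Baire category argument gives Theorem \ref{extreme}. \textbf{\S\ref{hyper} Hyperfinite Target:} We prove Theorem \ref{rangeR}. \textbf{\S\ref{general} General Targets:} We use property (T) to prove Theorem \ref{realize}, and deduce the counterexamples and Theorem \ref{list}. \textbf{\S\ref{stab} Stabilization:} We treat targets that are not McDuff. \textbf{\S\ref{oq} Open Questions:} Two problems are recorded.

\section{Preliminaries}\label{prelim}

Throughout, $\A$ is a separable unital $C^*$-algebra, $\{a_j\}$ is a dense sequence in its unit ball, $M$ is a separable McDuff II$_1$-factor, and $\cU$ is a free ultrafilter on $\mathbb{N}$. We regard $M$ as the subalgebra of constant sequences in $M^\cU$. Centers are denoted by $\cZ(\cdot)$, and trace-preserving conditional expectations by $\EE$.

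Fix an isomorphism $\sigma:M\otimes R\to M$ with $\sigma(\,\cdot\otimes1)\sim\mathrm{id}_M$. The convex combinations of \cite{atk} are given by
\[\sum_i t_i[\pi_i]=\Big[\sigma\circ\sum_i\pi_i\otimes q_i\Big],\]
where the $q_i\in R$ are orthogonal projections with $\tau(q_i)=t_i$. We use the metric
\[d([\pi],[\rho])=\inf_{u\in\cU(M)}\sum_j2^{-j}\|\pi(a_j)-u\rho(a_j)u^*\|_1.\]
It is uniformly equivalent to the $\|\cdot\|_2$-metric of \cite{atk}, since $\|b\|_1^2\leq\|b\|_2^2\leq\|b\|\|b\|_1$. The metric axioms needed for the Banach space embedding of \cite{capfri} should be read with this metric. They follow from $\|\sum b_i\otimes q_i\|_1=\sum t_i\|b_i\|_1$, whereas $\|\cdot\|_2$ would introduce square roots.

Besides its main theorem, we use the following results of \cite{atk}.
\begin{itemize}
\item[(A1)] Unital $*$-homomorphisms of domains, and of McDuff targets, induce continuous affine maps. The map $\alpha:\HOM_w(\A,M)\to T(\A)$, $\alpha([\pi])=\tau\circ\pi$, is continuous and affine (Propositions 2.10, 2.13 and 3.2).
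\item[(A2)] If $\A$ is nuclear, $\alpha$ is a homeomorphism. If $M=R$, it is a homeomorphism onto the set of traces with hyperfinite GNS closure (Theorems 3.4 and 3.7).
\item[(A3)] A class $[\pi]\in\HOM(\A,M^\cU)$ is extreme if and only if $\pi(\A)'\cap M^\cU$ is a factor (Theorem 5.4).
\item[(A4)] For separable II$_1$-factors $N_1,N_2$, the map $[\pi]\mapsto[\pi\otimes1]$ from $\HOM_w(\A,N_1)$ to $\HOM_w(\A,N_1\otimes N_2)$ is injective (Theorem 6.4, whose proof is credited there to Ozawa).
\end{itemize}

\subsection{The Cone}

Put $K=\HOM_w(\A,M)$ and $K^+=\HOM_w(\A\oplus\mathbb{C},M)$. Restriction to $\A$ identifies $K^+$ with the classes of \emph{not necessarily unital} $*$-homomorphisms $\A\to M$. We realize $K^+$ as a closed, bounded, convex subset of a separable Banach space $E$, with the zero homomorphism at the origin. The \emph{mass} $\tau([\rho]):=\tau(\rho(1))$ is continuous and affine on $K^+$, and $K$ is the set of points of mass one.

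\begin{lem}\label{cone}
If $\rho_1(1)\rho_2(1)=0$, then $[\rho_1+\rho_2]=[\rho_1]+[\rho_2]$. Moreover, $y/\tau(y)\in K$ for every nonzero $y\in K^+$.
\end{lem}

\begin{proof}
Take a projection $q\in R$ and a unitary $w\in R$ with $wqw^*=q^\perp$. The unitary $\rho_2(1)^\perp\otimes1+\rho_2(1)\otimes w$ conjugates $(\rho_1+\rho_2)\otimes q$ to $\rho_1\otimes q+\rho_2\otimes q^\perp$. Hence $\frac12[\rho_1+\rho_2]=\frac12[\rho_1]+\frac12[\rho_2]$.

Given $y\neq0$, choose an integer $k\geq1/\tau(y)$. Then $y/(k\tau(y))\in K^+$ has mass $1/k$. It has $k$ representatives with orthogonal supports. Their sum is unital and represents $y/\tau(y)$.
\end{proof}

Thus $K$ is a base of the cone $C=\mathbb{R}_+K^+$, the mass extends additively to $C$, and $K^+=\{y\in C:\tau(y)\leq1\}$. We write $y\leq x$ if $x-y\in C$, and $[0,x]=\{y\in C:y\leq x\}$. By Lemma \ref{cone}, if $x\in K$ and $y\in[0,x]$, then $y=[p\pi']$ for some $\pi'\in x$ and some projection $p\in\pi'(\A)'\cap M$. A point $x\in K$ is extreme if and only if $[0,x]$ consists of multiples of $x$.

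Partial isometries in $M^\cU$ extend to unitaries, and unitaries lift to sequences of unitaries. So for $*$-homomorphisms $\rho_n,\rho:\A\to M$ we have the following.
\begin{equation}\label{ultra}
\parbox{0.8\textwidth}{If a partial isometry of $M^\cU$ from $(\rho_n(1))_\cU$ to $\rho(1)$ conjugates $(\rho_n)_\cU$ to $\rho$, then $[\rho_n]\to[\rho]$ along $\cU$.}
\end{equation}

\subsection{Inductive Limits}

\begin{lem}\label{limit}
Let $\A=\varinjlim(\A_n,\iota_n)$, where the $\A_n$ are separable and the $\iota_n$ are unital. Then restriction is an affine homeomorphism $\HOM_w(\A,M)\to\varinjlim\HOM_w(\A_n,M)$.
\end{lem}

\begin{proof}
Equivalence and convergence can be tested on finite subsets of a dense subalgebra, so the map is an affine homeomorphism onto its image. Now suppose that $\pi_n:\A_n\to M$ satisfy $\pi_{n+1}\circ\iota_n\sim\pi_n$. Let $\iota_{k,n}:\A_k\to\A_n$ be the connecting maps, and let $\{a_{k,j}\}_j$ be dense in $\A_k$. Conjugating the $\pi_n$ one after another, we arrange that
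\[\|\pi_{n+1}(\iota_{k,n+1}(a_{k,j}))-\pi_n(\iota_{k,n}(a_{k,j}))\|_2<2^{-n}\qquad(j,k\leq n).\]
The pointwise limits $\rho_k=\lim_n\pi_n\circ\iota_{k,n}$ are compatible unital $*$-homomorphisms with $\rho_k\sim\pi_k$. They define the required homomorphism on $\A$.
\end{proof}

\section{Simplex Structure}\label{structure}

\subsection{Order Intervals}

\begin{dfn}
For a unital $\pi:\A\to M$, put
\[Q_\pi=\pi(\A)'\cap M^\cU\quad\text{and}\quad Z_\pi=\cZ(Q_\pi)\cap M,\]
and let $\ctr$ be the center-valued trace of $Q_\pi$. An \emph{intertwiner} from $\rho:\A\to M$ to $\pi$ is an element $v\in M^\cU$ with $v^*v=\rho(1)$ and $v\rho(a)=\pi(a)v$ for all $a\in\A$.
\end{dfn}

The algebra $Z_\pi$ is a separable abelian von Neumann algebra, and
\begin{equation}\label{sandwich}
\cZ(W^*(\pi(\A)))\subseteq Z_\pi\subseteq\cZ(\pi(\A)'\cap M).
\end{equation}
If $v$ and $v'$ are intertwiners from $\rho$ to $\pi$, then $v'v^*\in Q_\pi$. So $vv^*$ and $v'v'^*$ are equivalent projections of $Q_\pi$. Since equivalent homomorphisms are conjugate in $M^\cU$, the element $\ctr(vv^*)$ depends only on $y=[\rho]$. We denote it by $f_y$.

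The next lemma is the key step. Its use of elements of minimal norm follows Haagerup's treatment of the bicentralizer in \cite{haagerup}, and the sampling at the end is Maurey's empirical method.

\begin{lem}\label{constant}
If $0\leq y=[\rho]\leq[\pi]$, then there is an intertwiner from $\rho$ to $\pi$, and $f_y\in Z_\pi$.
\end{lem}

\begin{proof}
Put
\[V_n=\{v\in M:v^*v=\rho(1),\ \|v\rho(a_j)-\pi(a_j)v\|_2<1/n\text{ for }j\leq n\}.\]
There is a $\rho'$ with support $\rho(1)^\perp$ such that $\rho+\rho'\sim\pi$. Hence $V_n$ contains $u\rho(1)$ for a suitable unitary $u$. Every sequence with $v_n\in V_n$ defines an intertwiner.

Let $H_n$ be the $\|\cdot\|_2$-closed convex hull of $\{vv^*:v\in V_n\}$, and let $c_n$ be its element of least $\|\cdot\|_2$-norm. The sets $H_n$ decrease and lie in the unit ball of $M$, and
\begin{equation}\label{least}
\|b-c_n\|_2^2\leq\|b\|_2^2-\|c_n\|_2^2\qquad(b\in H_n).
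\end{equation}
The numbers $\|c_n\|_2$ increase and are bounded, so \eqref{least} shows that $c_n$ converges to some $c\in\bigcap H_n$. For $v\in V_n$ and $a\in\A$ we have
\[\|[vv^*,\pi(a)]\|_2\leq\|v\rho(a)-\pi(a)v\|_2+\|v\rho(a^*)-\pi(a^*)v\|_2.\]
The supremum of the right side over $V_n$ tends to $0$. Thus $c\in\pi(\A)'\cap M$.

Let $u=(u_k)_\cU$ be a unitary in $Q_\pi$, with each $u_k$ unitary, and fix $n$. For $\cU$-almost all $k$ we have $u_kV_{2n}\subseteq V_n$, and therefore $u_kcu_k^*\in H_n$. By \eqref{least},
\[\|ucu^*-c_n\|_2^2\leq\|c\|_2^2-\|c_n\|_2^2.\]
Letting $n\to\infty$ gives $ucu^*=c$. Hence $c\in Z_\pi$.

It remains to show that $c=f_y$. Fix $k$. A convex combination of vectors in the unit ball of a Hilbert space lies within $k^{-1/2}$ of an average of $k$ of these vectors, repetitions allowed. Indeed, the average of $k$ independent samples has variance at most $1/k$. So for each $n$ there are $v_{1,n},\dots,v_{k,n}\in V_n$ with
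\[\Big\|c-\frac1k\sum_{i=1}^kv_{i,n}v_{i,n}^*\Big\|_2\leq\frac1{\sqrt k}+\frac1n.\]
The intertwiners $v_i=(v_{i,n})_\cU$ satisfy $\|c-\frac1k\sum v_iv_i^*\|_2\leq k^{-1/2}$. Now apply $\ctr$, which is a $\|\cdot\|_2$-contraction that fixes $c$ and sends each $v_iv_i^*$ to $f_y$. We get $\|c-f_y\|_2\leq k^{-1/2}$ for every $k$.
\end{proof}

\begin{thm}\label{interval}
For $x=[\pi]\in K$, the map $y\mapsto f_y$ is an affine order isomorphism of $[0,x]$ onto $\{f\in Z_\pi:0\leq f\leq1\}$, and $\tau(f_y)=\tau(y)$. In particular, the face generated by $x$ is affinely isomorphic to $\{f\in Z_\pi:f\geq0,\ \tau(f)=1\}$.
\end{thm}

\begin{proof}
The equality $\tau(f_y)=\tau(y)$ is clear. Suppose that $y_1+y_2\leq x$, and choose representatives $\rho_i$ of $y_i$ with orthogonal supports. If $v$ is an intertwiner for $\rho_1+\rho_2$, then $v\rho_i(1)$ is one for $\rho_i$. So $f_{y_1+y_2}=f_{y_1}+f_{y_2}$. It follows that the map is monotone and that $f_{ty}=tf_y$, first for rational and then for all $t\in[0,1]$. Thus it is affine.

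\noindent\textbf{Injective:} Let $v,v'$ be intertwiners for $\rho,\rho'$ with $\ctr(vv^*)=\ctr(v'v'^*)$. There is a partial isometry $w\in Q_\pi$ from $vv^*$ to $v'v'^*$. Then $v'^*wv$ conjugates $\rho$ to $\rho'$, and $[\rho]=[\rho']$ by \eqref{ultra}.

\noindent\textbf{Surjective:} Write a positive contraction $f\in Z_\pi$ as $\sum_{k\geq1}2^{-k}z_k$, with projections $z_k\in Z_\pi$. The series $y=\sum2^{-k}[z_k\pi]$ and $x-y=\sum2^{-k}[z_k^\perp\pi]$ converge in $K^+$. Since $f_{[z_k\pi]}=z_k$ and $y$ dominates the partial sums, $f_y\geq f$. The two elements have the same trace, so $f_y=f$.

Finally, if $f_y\leq f_{y'}$, write $f_{y'}-f_y=f_{y''}$. Then $(y+y'')/2=y'/2$ by injectivity, so $y\leq y'$.
\end{proof}

\subsection{Representing Measures}

The following property will take the place of compactness.

\begin{prop}\label{blocks}
Suppose that $x_k\to x$ in $K$ and that $y_k\in[0,x_k]$. Then there are $c_n\in\conv\{y_k:k\geq n\}$ that converge in norm to a point of $[0,x]$.
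\end{prop}

\begin{proof}
Choose $\pi_k\in x_k$ and projections $p_k\in\pi_k(\A)'\cap M$ with $y_k=[p_k\pi_k]$. After conjugating, $\pi_k\to\pi$ pointwise for some $\pi\in x$. Then $\|[p_k,\pi(a)]\|_2\to0$ for all $a$. Let $b$ be a weak cluster point of $\{p_k\}$. It is a positive contraction in $\pi(\A)'\cap M$. By Mazur's theorem there are finite convex combinations $b_n=\sum_{k\geq n}t_{n,k}p_k$ with $\|b_n-b\|_2\to0$. For each $n$, take orthogonal projections $q_{n,k}\in R$ of traces $t_{n,k}$, and put
\[c_n=\sum_kt_{n,k}y_k,\qquad P_n=\sum_kp_k\otimes q_{n,k},\qquad\rho_n=\sum_kp_k\pi_k\otimes q_{n,k}.\]
Then $c_n=[\sigma\circ\rho_n]$. The projection $P=(P_n)_\cU$ lies in $Q=(\pi(\A)\otimes1)'\cap(M\otimes R)^\cU$, and $(\rho_n)_\cU=P(\pi\otimes1)$.

Embed $L^\infty[0,1]$ in $R$, preserving the trace. Let $e\in W^*(b)\otimes L^\infty[0,1]$ be the projection $t\mapsto1_{(t,1]}(b)$. Then $e$ commutes with $\pi(\A)\otimes1$, and $(\mathrm{id}\otimes\tau)(e)=b$. Any $z\in\cZ(Q)$ commutes with $(1\otimes R)^\cU$. Averaging over the unitaries of $R$ shows that $z=(z_n\otimes1)_\cU$ with $z_n\in M$. Therefore
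\[\tau(Pz)=\lim_\cU\tau(b_nz_n)=\lim_\cU\tau(bz_n)=\tau(ez).\]
So $P$ and $e$ are equivalent in $Q$. By \eqref{ultra}, $c_n$ converges along $\cU$ to $y=[\sigma\circ(e(\pi\otimes1))]$, and we pass to a subsequence that converges to $y$. The same convex combinations of the points $x_k-y_k\in K^+$ converge to $x-y$. Hence $y\leq x$.
\end{proof}

\begin{thm}\label{simplex}
For every $\A$ and every McDuff $M$, the set $\HOM_w(\A,M)$ is a Choquet simplex. Each of its points is the barycenter of at most one Borel probability measure carried by the extreme points.
\end{thm}

\begin{proof}
Let $y,y'\in C$ be nonzero, and rescale so that $y+y'\in K$. All their common lower bounds in $C$ lie in $[0,y+y']$, which is a lattice by Theorem \ref{interval}. So any two elements of $C$ have an infimum in $C$, and this makes $C-C$ a vector lattice (see \cite[\S10]{phelps}).

Let $\mu$ be carried by $\ext K$ and have barycenter $x$. We claim that
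\begin{equation}\label{density}
[0,x]=\Big\{\int g(\omega)\,\omega\,d\mu(\omega):0\leq g\leq1\text{ Borel}\Big\}.
\end{equation}
The inclusion $\supseteq$ is clear. Let $y\in[0,x]$. Take increasing finite partitions $\mathcal{P}_n$ of $K$ that generate the Borel sets, with $\mathcal{P}_0=\{K\}$, and put $x_B=\int_B\omega\,d\mu(\omega)$. By the Riesz decomposition property we can choose $y_B\in[0,x_B]$ for all cells $B$, additively under refinement and with $y_K=y$. For $\omega\in B\in\mathcal{P}_n$ with $\mu(B)>0$, put
\[X_n(\omega)=x_B/\mu(B),\qquad Y_n(\omega)=y_B/\mu(B).\]
By martingale convergence, for almost every $\omega$ we have $X_n(\omega)\to\omega$ in norm, and $\tau(Y_n(\omega))$ converges to some $g(\omega)\in[0,1]$.

Fix such an $\omega$ that is extreme. By Proposition \ref{blocks}, every subsequence of $\{Y_n(\omega)\}$ has convex combinations of its tails that converge to a point of $[0,\omega]$. This point has mass $g(\omega)$, so it equals $g(\omega)\omega$. It follows that $Y_n(\omega)\to g(\omega)\omega$ weakly. Since $\int Y_n\,d\mu=y$, dominated convergence proves \eqref{density}.

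For $\ell\in E^*$ and $t\in\mathbb{R}$, \eqref{density} gives
\[\int(\ell-t)_+\,d\mu=\sup\{\ell(y)-t\tau(y):y\in[0,x]\}.\]
So $x$ determines the distribution of every $\ell\in E^*$ under $\mu$. As $E$ is separable, $x$ determines $\mu$.
\end{proof}

\begin{exmpl}\label{excluded}
Consider the simplex of pairs $(s,t)$ of nonnegative sequences with $\sum(s_k+t_k)\leq1$. Let $L\subset\ell^1\oplus\ell^1$ be its image under the injective linear map $(s,t)\mapsto(s-t,(2^{-k}s_k)_k)$. Convergence of images forces coordinatewise convergence of $s$ and $t$, so $L$ is closed by Fatou's lemma. The midpoints of $(\delta_k,2^{-k}\delta_k)$ and $(-\delta_k,0)$ tend to $0$. However, convex combinations of tails of $\{\delta_k\}$ have norm one and tend to $0$ coordinatewise, so they do not converge. By Proposition \ref{blocks}, the simplex $L$ is not affinely homeomorphic to any $\HOM_w(\A,M)$.
\end{exmpl}

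\section{Extreme Points}\label{extpts}

The relative commutant $\rho(\A)'\cap M$ changes as $\rho$ runs through a class, but its center is generically as small as \eqref{sandwich} allows. Note that a class is closed under pointwise $\|\cdot\|_2$-convergence, and so is a Polish space.

\begin{prop}\label{generic}
For comeagerly many $\rho\in[\pi]$ we have $\cZ(\rho(\A)'\cap M)=Z_\rho$.
\end{prop}

\begin{proof}
For $b\in M$, put $F_b(\rho)=\|\EE_{\rho(\A)'\cap M}(b)\|_2$. This is the infimum of $\|\sum t_i\rho(w_i)b\rho(w_i)^*\|_2$ over all finite families of unitaries $w_i\in\A$ and convex coefficients $t_i$. So $F_b$ is upper semicontinuous on $[\pi]$, and its points of continuity form a comeager set. Since $|F_b-F_{b'}|\leq\|b-b'\|_2$ and $M$ is separable, comeagerly many $\rho$ are points of continuity of every $F_b$.

Fix such a $\rho$, a projection $z\in\cZ(\rho(\A)'\cap M)$, and a unitary $u=(u_k)_\cU\in Q_\rho$ with each $u_k$ unitary. Then $\Ad(u_k^*)\circ\rho\to\rho$ along $\cU$, so
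\[\lim_\cU\|\EE_{\rho(\A)'\cap M}(u_kzu_k^*)\|_2=\lim_\cU F_z(\Ad(u_k^*)\circ\rho)=\|z\|_2.\]
Hence $uzu^*\in(\rho(\A)'\cap M)^\cU$, and $uzu^*$ commutes with $z$. Commuting projections at norm distance less than one are equal. So $z$ commutes with all unitaries of $Q_\rho$ close to $1$, and $z\in Z_\rho$. The other inclusion is \eqref{sandwich}.
\end{proof}

\begin{thm}\label{extreme}
For $[\pi]\in\HOM_w(\A,M)$, the following are equivalent:
\begin{enumerate}
\item $[\pi]$ is extreme;
\item $Z_\pi=\mathbb{C}$;
\item $\rho(\A)'\cap M$ is a factor for some $\rho\in[\pi]$;
\item $\rho(\A)'\cap M$ is a factor for comeagerly many $\rho\in[\pi]$.
\end{enumerate}
The extreme points form a $G_\delta$-set.
\end{thm}

\begin{proof}
Theorem \ref{interval} gives (1)$\Leftrightarrow$(2), for any choice of representative. Then (1)$\Rightarrow$(4) by Proposition \ref{generic}, (4)$\Rightarrow$(3) by Baire's theorem, and (3)$\Rightarrow$(1) by \eqref{sandwich}.

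For $\ell\in E^*$, the function $s_\ell(x)=\sup\{\ell(y)-\tau(y)\ell(x):y\in[0,x]\}$ is nonnegative. It is upper semicontinuous on $K$ by Proposition \ref{blocks}, so its zero set is a $G_\delta$. Now $\ext K$ is the intersection of these zero sets over a countable symmetric family of functionals that separates points.
\end{proof}

\noindent Since $\cZ(W^*(\pi(\A)))\subseteq Z_\pi\subseteq\cZ(Q_\pi)$, this contains both the necessary and the sufficient condition of \cite[Theorems 4.1 and 5.12]{atk}.

\section{Hyperfinite Target}\label{hyper}

The traces with hyperfinite GNS closure are Brown's uniformly amenable traces \cite{invar}. By (A2), the next theorem describes the convex sets that they can form.

\begin{thm}\label{rangeR}
Up to affine homeomorphism, the sets $\HOM_w(\A,R)$ are exactly the sets $\{x\in\Delta:h(x)=0\}$, where $\Delta$ is a compact metrizable Choquet simplex and $h:\Delta\to[0,\infty)$ is affine and upper semicontinuous.
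\end{thm}

\begin{proof}
\textbf{From $\A$ to $h$:} The empty set is the zero set of $h=1$, so we may assume that the simplex $\Delta=T(\A)$ is nonempty. For $\varphi\in\Delta$, let $\pi_\varphi$ be the GNS representation and $N_\varphi=\pi_\varphi(\A)''$. Define
\[h(\varphi)=\inf_b\sum_j2^{-j}\|\pi_\varphi(a_j)-b_j\|_{2,\varphi}^2,\]
where $b=(b_j)$ runs over the sequences of contractions in $N_\varphi$ that generate a finite-dimensional $*$-algebra. If $N_\varphi$ is hyperfinite, then $h(\varphi)=0$. Conversely, if $h(\varphi)=0$, then the identity of $N_\varphi$ is a pointwise limit of expectations onto finite-dimensional subalgebras, and $N_\varphi$ is hyperfinite by \cite{connes}. By (A2), $\HOM_w(\A,R)$ is affinely homeomorphic to the zero set of $h$.

To see that $h$ is affine, let $\varphi$ be a proper convex combination of $\varphi_1$ and $\varphi_2$. For $b$ in $N_\varphi$ as above, let $H(b)$ be the center-valued trace of $\sum2^{-j}|\pi_\varphi(a_j)-b_j|^2$. Each $\psi\in\{\varphi,\varphi_1,\varphi_2\}$ is normal on $N_\varphi$, and $N_\psi$ is a central summand of $N_\varphi$. So $h(\psi)=\inf_b\psi(H(b))$. The family $\{H(b)\}$ is directed downward: for a suitable central projection $z$ we have $H(zb+z^\perp b')=\min(H(b),H(b'))$. Hence the three infima are limits along one net, and $h$ is affine.

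Now let $\varphi_n\to\varphi$. The map $\pi_\varphi(a)\mapsto(\pi_{\varphi_n}(a))_\cU$ extends to a trace-preserving embedding of $N_\varphi$ in $\prod_\cU N_{\varphi_n}$. Matrix units lift, so the inclusion of a finite-dimensional subalgebra lifts to a sequence of $*$-homomorphisms into the $N_{\varphi_n}$. This gives $\lim_\cU h(\varphi_n)\leq h(\varphi)$ for every free ultrafilter. Thus $h$ is upper semicontinuous.

\noindent\textbf{From $h$ to $\A$:} By \cite[Corollary I.1.4]{alfsen} and metrizability, $h$ is the limit of a decreasing sequence of continuous affine functions. Add $1/k$ to the $k$th function and rescale. We may then assume that $h=\lim h_k$, where $1=h_0>h_1>h_2>\cdots>0$ are continuous and affine.

Let $G$ be a countable dense $\mathbb{Q}$-subspace of the continuous affine functions on $\Delta$ that contains every $h_k$. With the strict order and the unit $1$, it is a dimension group with state space $\Delta$ \cite[Chapter 14]{goodearl}. By \cite{ehs} it is $K_0(\FR{B})$ for a unital AF-algebra $\FR{B}$, and $T(\FR{B})=\Delta$. Choose orthogonal projections $e_k\in\FR{B}$ with classes $h_{k-1}-h_k$. As $G$ is divisible, $e_k\FR{B}e_k$ contains a unital copy of $\MM_k$. In this way the unitization $\FR{D}_0$ of $\bigoplus_k\MM_k$ embeds unitally in $\FR{B}$.

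Haagerup and Thorbj{\o}rnsen proved that $C^*_r(\mathbb{F}_2)$ embeds unitally in $\prod\MM_k/\bigoplus\MM_k$ \cite{ht}. Let $\FR{D}\subset\prod\MM_k$ be its preimage, and let
\[\A=\FR{B}*_{\FR{D}_0}\FR{D}\]
be the full amalgamated free product. Given a unital $\pi:\A\to R$, the projection $q=1-\sum\pi(e_k)$ commutes with $\pi(\FR{D})$, and $q\pi|_{\FR{D}}$ factors through $C^*_r(\mathbb{F}_2)$. That algebra has a unique trace \cite{powers}, whose GNS closure is not hyperfinite. Hence $q=0$, and
\begin{equation}\label{extend}
\pi(d)=\sum_k\pi(de_k)\qquad(d\in\FR{D}),
\end{equation}
where $de_k\in\MM_k\subset\FR{B}$. Conversely, \eqref{extend} extends to $\A$ any unital $\pi:\FR{B}\to R$ with $\sum\pi(e_k)=1$. This last condition says that $h(\tau\circ\pi)=0$.

So restriction to $\FR{B}$ is a bijection onto the set of such homomorphisms, and it commutes with unitary conjugation. It is a homeomorphism for pointwise convergence. Indeed, the tail of \eqref{extend} after $k$ terms has squared $\|\cdot\|_2$-norm at most $\|d\|^2h_k(\tau\circ\pi|_{\FR{B}})$, and $h_k$ is continuous. Therefore restriction is an affine homeomorphism of $\HOM_w(\A,R)$ onto the zero set of $h$ in $\HOM_w(\FR{B},R)=\Delta$.
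\end{proof}

\begin{exmpl}
The Borel probability measures on any Polish space $X$, with the weak topology, form some $\HOM_w(\A,R)$. To see this, embed $X$ in the Hilbert cube, write its complement as a union of compact sets $F_k$, and take $h(\mu)=\sum2^{-k}\mu(F_k)$.
\end{exmpl}

\section{General Targets}\label{general}

To prove Theorem \ref{realize} we build a factor in which homomorphisms are determined by their traces. A group with property (T) will control which traces occur and how they converge. In this section a \emph{tracial algebra} is a von Neumann algebra with separable predual and a fixed faithful normal tracial state. Extensions are unital and trace-preserving.

\subsection{Admissible Algebras}

Fix a countable group $\Gamma$ with property (T) that has a central element $\gamma$ of infinite order. One example is the preimage of $\mathrm{Sp}_4(\mathbb{Z})$ in the universal cover of $\mathrm{Sp}_4(\mathbb{R})$ \cite[\S1.7]{bhv}. There are a finite set $\Sigma\subset\Gamma$ and a constant $c_\Gamma$ such that, in any unitary representation, every vector $\xi$ lies within $c_\Gamma\max_{g\in\Sigma}\|g\xi-\xi\|$ of an invariant vector.

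For a homomorphism $u$ of $\Gamma$ into the unitary group of a tracial algebra, let $\mu_u$ be the distribution of $u_\gamma$ on the circle $\mathbb{T}$. The next lemma, and the use of separability after it, adapt the arguments of \cite{ozawa} and \cite{nps}.

\begin{lem}\label{rigid}
For homomorphisms $u,v:\Gamma\to\cU(L)$ we have, in total variation norm,
\[\|\mu_u-\mu_v\|\leq2c_\Gamma\max_{g\in\Sigma}\|u_g-v_g\|_2.\]
\end{lem}

\begin{proof}
Let $\delta$ be the maximum. The representation $\xi\mapsto u_g\xi v_g^*$ on $L^2(L)$ has an invariant vector with $\|\xi-1\|_2\leq c_\Gamma\delta$. For a Borel function $f$ with $|f|\leq1$ we have $f(u_\gamma)\xi=\xi f(v_\gamma)$. So $\|f(u_\gamma)-f(v_\gamma)\|_2\leq2c_\Gamma\delta$.
\end{proof}

It follows that the measures $\mu_u$, for all $k$ and all $u:\Gamma\to\cU(\MM_k(L\Gamma))$, form a norm-separable set. So they are all absolutely continuous with respect to one probability measure. Fix a compact set $X\subset\mathbb{T}\setminus\{1\}$ of positive Lebesgue measure on which the singular part of that measure vanishes. Let $m$ be normalized Lebesgue measure on $X$.

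\begin{dfn}
A tracial algebra $L$ is \emph{admissible} if $1_F(u_\gamma)=0$ for every $k$, every homomorphism $u:\Gamma\to\cU(\MM_k(L))$, and every $m$-null Borel set $F\subset X$.
\end{dfn}

\noindent This does not depend on the choice of trace. By the choice of $X$, the algebra $L\Gamma$ is admissible.

We need two facts about Popa's relation $W\prec L'$, for von Neumann subalgebras $W\subset pLp$ and $L'\subset L$.
\begin{itemize}
\item The relation holds if $pL^2(\langle L,e_{L'}\rangle)p$ contains a nonzero $W$-central vector. It implies that there is a nonzero normal $*$-homomorphism $W\to\MM_l(L')$ for some $l$ \cite[\S2]{popa}.
\item Let $L=L_1*_BL_2$ be a tracial amalgamated free product. If its word length deformation converges uniformly on the unit ball of $W$, then $W\prec L_1$ or $W\prec L_2$. This applies whenever $W$ is generated by a homomorphic image of a property (T) group. The result is due to Ioana, Peterson and Popa \cite{ipp}; for the present generality see \cite[\S5]{houdayer} and \cite[Theorem 5.4]{pv}.
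\end{itemize}

\begin{lem}\label{closure}
Admissibility passes to subalgebras, corners, matrix amplifications, amalgamated free products, and closures of increasing unions of sequences.
\end{lem}

\begin{proof}
The first three cases are immediate, since a representation in a corner can be extended by the trivial representation. The last two constructions commute with matrix amplification. So in those cases it suffices to rule out a homomorphism $u:\Gamma\to\cU(L)$ with $p=1_F(u_\gamma)\neq0$ for a null set $F\subset X$. Put $W=u(\Gamma)''p$.

If $L=L_1*_BL_2$, then $W\prec L_n$ for $n=1$ or $n=2$. If $L$ is the closure of an increasing union $\bigcup L_n$, then in $L^2(\langle L,e_{L_n}\rangle)$ we have
\[\|u_ge_{L_n}u_g^*-e_{L_n}\|^2=2-2\|\EE_{L_n}(u_g)\|_2^2\to0.\]
So for large $n$ there is a $u(\Gamma)$-central vector $\xi$ with $\|\xi-e_{L_n}\|<\|p\|_2=\|pe_{L_n}\|$. Then $p\xi\neq0$, and again $W\prec L_n$.

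In both cases take a nonzero normal $\theta:W\to\MM_l(L_n)$, and put $v_g=\theta(pu_g)+1-\theta(p)$. Then $1_F(v_\gamma)\geq\theta(p)\neq0$, although $L_n$ is admissible.
\end{proof}

\noindent In particular, if $L$ is admissible, so are $L\otimes R$ and $L\otimes L^\infty[0,1]$. All abelian tracial algebras are admissible.

The next lemma is the usual construction of an existentially closed algebra (see \cite{fghs}), carried out within the admissible class. The amalgamated free product in its proof is Ueda's model of an HNN extension \cite{ueda}.

\begin{lem}\label{ec}
Every admissible algebra $L_1$ has an extension $M$ that is an admissible McDuff II$_1$-factor and for which $\alpha:\HOM_w(\A,M)\to T(\A)$ is injective for every $\A$.
\end{lem}

\begin{proof}
For a $*$-polynomial $f$ and a finite tuple $b$ in a tracial algebra $L$, put
\[I(f,b,L)=\inf\{\mathrm{Re}\,\tau(f(b,w_1,w_2)):w_1,w_2\in\cU(L)\}.\]
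We construct admissible algebras $L_1\subset L_2\subset\cdots$, fixing a countable $\|\cdot\|_2$-dense subset of the unit ball of each. At step $n$ we treat one pair $(f,b)$, where $f$ has coefficients in $\mathbb{Q}[i]$ and $b$ comes from the dense sets fixed so far. We choose $L_{n+1}$ so that $I(f,b,L_{n+1})$ is within $1/n$ of its infimum over all admissible extensions of $L_n$. Arrange that each pair is treated infinitely often.

Let $M$ be the closure of the union, which is admissible. An admissible extension $L$ of $M$ extends every $L_n$. Hence
\begin{equation}\label{closed}
I(f,b,M)=I(f,b,L)
\end{equation}
for the treated pairs, and by approximation for all $f$ and all $b$ in $M$.

Let $q$ be a central projection of $M$. Then $\tau(qwq^\perp w^*)=0$ for all $w\in\cU(M)$. For the free Haar unitary $w$ of $M*L\mathbb{Z}$, this trace is $\tau(q)\tau(q^\perp)$. So $M$ is a factor by \eqref{closed}. The extension $M\otimes\MM_2$ contains two anticommuting unitaries that commute with $M$. By \eqref{closed}, so does $M^\cU$. Thus $M$ is of type II$_1$, and it is McDuff by \cite{mcduff}.

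Finally, let $\pi,\rho:\A\to M$ have the same trace. They extend to trace-preserving embeddings $\theta_1,\theta_2$ of the GNS closure $W$ of that trace. Form
\[L=\MM_2(M)*_{W\oplus W}\MM_2(W),\]
where $W\oplus W$ is embedded by $\theta_1\oplus\theta_2$ on the left and diagonally on the right. Let $e_{ij}$ and $e'_{ij}$ be the two systems of matrix units, so that $e_{ii}=e'_{ii}$. Then $e_{11}Le_{11}$ is an admissible extension of $M$, and its unitary $e_{12}e'_{21}$ conjugates $\theta_1$ to $\theta_2$. Applying \eqref{closed} to $\sum_{j\leq n}\|w\pi(a_j)w^*-\rho(a_j)\|_2^2$ for each $n$ gives $\pi\sim\rho$.
\end{proof}

\subsection{Realization}

For an abelian tracial algebra $Y$, write $D(Y)$ for the set of probability densities in $L^1(Y)$.

\begin{lem}\label{step}
Let $L$ be admissible, let $Y\subset\cZ(L)$ be a diffuse von Neumann subalgebra, and let $\FR{B}_0\subset L$ be a separable unital $C^*$-subalgebra. There are an admissible extension $N$ of $L$ with center $Y$, and a separable $C^*$-algebra $\FR{B}_0\subset\A\subset N$, with the following property. Let $M$ be any admissible McDuff factor extending $N$ for which $\alpha$ is injective. Then there is an affine homeomorphism $D(Y)\to\HOM_w(\A,M)$ that sends $f$ to the class with trace $\tau(f\,\cdot)|_\A$.
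\end{lem}

\begin{proof}
\textbf{Coordinates on $Y$:} Choose an increasing sequence of finite partitions of unity in $Y$ that generates $Y$, and such that the $C^*$-algebra it generates contains $\EE_Y(\FR{B}_0)$. Since $Y$ is diffuse, we may identify it with $L^\infty[0,1]$ in such a way that all these partitions consist of intervals. The distribution function of $m$ is a continuous map $X\to[0,1]$ and an isomorphism of measure spaces. We use it to identify $Y$ with $L^\infty(X,m)$.

Let $\FR{C}\subset Y$ be the $C^*$-algebra generated by the partitions and the continuous functions on $X$. Every element of $\FR{C}$ is represented by a bounded function that is continuous at $m$-almost every point. Put $\FR{B}=C^*(\FR{B}_0,\FR{C})$. As $\FR{C}$ is central, $\EE_Y(\FR{B})=\FR{C}$.

\noindent\textbf{Construction:} Let $P=1_X(\gamma)L\Gamma$, with its normalized trace, and let $u:\Gamma\to\cU(P)$ be the canonical homomorphism. The central unitary $u_\gamma$ has distribution $m$. Identify it with the coordinate function in $Y$, so that $Y\subset\cZ(P)$. Note that $\EE_Y(u_g)=0$ unless $g$ is a power of $\gamma$. Put
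\[N=L*_YP*_Y(Y\otimes L\mathbb{F}_\infty),\qquad\A=C^*(\FR{B},u(\Gamma),\mathbb{F}_\infty)\subset N.\]
The last free factor is an infinite free product over $Y$ of abelian algebras. So $N$ is admissible by Lemma \ref{closure}. Each of $\FR{B}$, $C^*(\FR{C},u(\Gamma))$ and $C^*(\FR{C},\mathbb{F}_\infty)$ contains $\FR{C}$ and is mapped into $\FR{C}$ by $\EE_Y$. Thus $\A$ is the closed span of $\FR{C}$ and of reduced words, and $\EE_Y(\A)=\FR{C}$.

\noindent\textbf{Traces on $\A$:} We use Powers' averaging argument \cite{powers}. Let $a$ lie in the $*$-algebra generated by $L$, $P$ and $\mathbb{F}_\infty$, with $\EE_Y(a)=0$. Let $w$ be a free generator of $\mathbb{F}_\infty$ that does not occur in $a$. Then $N=N_0*_Y(Y\otimes W^*(w))$ with $a\in N_0$. Let $e$ be the projection of $L^2(N)$ onto the closed span of the reduced words that begin in $N_0\ominus Y$. Then $e^\perp ae^\perp=0$, and the projections $w^jew^{-j}$ are mutually orthogonal. Writing $a=ea+e^\perp ae$, we obtain
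\[\Big\|\frac1k\sum_{j=1}^kw^jaw^{-j}\Big\|\leq\frac{2\|a\|}{\sqrt k}.\]
Approximation in $\|\cdot\|_2$ now shows that $\cZ(N)=Y$. Approximation in norm shows that every $\varphi\in T(\A)$ satisfies $\varphi=\varphi\circ\EE_Y$.

\noindent\textbf{The homeomorphism:} Let $\pi:\A\to M$ be unital and let $\varphi=\tau\circ\pi$. The measure $\mu_{\pi\circ u}$ is supported on $X$. As $M$ is admissible, it equals $fm$ for some $f\in D(Y)$. Let $g\in\FR{C}$ be real. Since $g$ is continuous almost everywhere, there are continuous functions $g_-\leq g\leq g_+$ with $\int(g_+-g_-)f\,dm$ arbitrarily small. Positivity of $\varphi$ gives $\varphi(g)=\int gf\,dm$. Therefore $\varphi=\tau(f\,\cdot)|_\A$.

The map $[\pi]\mapsto f$ is affine. It is injective because $\alpha$ is, and it is continuous by Lemma \ref{rigid}. For a nonzero projection $q\in Y$, the class of $a\mapsto qa$, normalized as in Lemma \ref{cone}, is sent to $q/\tau(q)$. Every density is a countable convex combination of such densities, so the map is onto.

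Let $f\mapsto x_f$ be the inverse. Any two densities satisfy $f_1-f_2=t(g_1-g_2)$ for some densities $g_1,g_2$, where $t=\frac12\|f_1-f_2\|_1$. Hence $\|x_{f_1}-x_{f_2}\|\leq t\operatorname{diam}K$, and the inverse is continuous.
\end{proof}

\begin{thm}\label{realize}
The inverse limit of any sequence of affine maps $S_n:D(\Omega_{n+1})\to D(\Omega_n)$ is affinely homeomorphic to $\HOM_w(\A,M)$ for some $\A$ and some McDuff $M$.
\end{thm}

\begin{proof}
Each $S_n$ extends to a positive linear map of $L^1$-spaces that preserves integrals. We may replace $\Omega_n$ by $\Omega_n\times[0,1]$, and $S_n$ by $f\mapsto S_n(\int_0^1f(\cdot,r)\,dr)\otimes1$, without changing the limit. So assume that each $Y_n=L^\infty(\Omega_n,m_n)$ is diffuse.

We use Lemma \ref{step} to construct algebras $\A_n\subset N_n$ with $\cZ(N_n)=Y_n$, and unital $*$-homomorphisms $\iota_n:\A_n\to\A_{n+1}$ such that
\begin{equation}\label{markov}
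\tau(f\iota_n(a))=\tau((S_nf)a)\qquad(a\in\A_n,\ f\in D(\Omega_{n+1})).
\end{equation}
Start with $L=Y=Y_1$ and $\FR{B}_0=\mathbb{C}$. Suppose that $\A_n\subset N_n$ is given. The map $S_n$ corresponds to a probability measure $\nu$ on $\Omega_n\times\Omega_{n+1}$ with
\[\int g(s)f(t)\,d\nu(s,t)=\int g\,S_nf\,dm_n.\]
Its marginals are $g_0m_n$ and $m_{n+1}$, where $g_0=S_n1$. By disintegrating $\nu$, we find a Borel map $\theta:\Omega_n\times[0,1]\to\Omega_{n+1}$ such that $(s,\theta(s,r))$ has law $\nu$ under $g_0m_n\times dr$.

Let $q\in Y_n$ be the support of $g_0$. Give the admissible algebra $L=qN_n\otimes L^\infty[0,1]$ the trace $\tau(g_0\,\cdot)\otimes dr$. Then $f\mapsto f\circ\theta$ is a trace-preserving embedding of $Y_{n+1}$ into $\cZ(L)$. Put $\iota_n(a)=qa\otimes1$. Both sides of \eqref{markov} equal $\int\EE_{Y_n}(a)(s)f(t)\,d\nu(s,t)$. Apply Lemma \ref{step} to $L$, $Y_{n+1}$ and $\iota_n(\A_n)$ to obtain $\A_{n+1}\subset N_{n+1}$.

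The free product of all the $N_n$ is admissible. Let $M$ be an extension of it given by Lemma \ref{ec}. Then $\HOM_w(\A_n,M)\cong D(\Omega_n)$ for every $n$. By \eqref{markov}, the map induced by $\iota_n$ corresponds to $S_n$. Lemma \ref{limit} finishes the proof, with $\A=\varinjlim\A_n$.
\end{proof}

\subsection{Examples}

\begin{exmpl}\label{noext}
\textbf{No Extreme Points.} Take $\Omega_n=[0,1]$ and $S_n=\mathrm{id}$. Then $\HOM_w(\A,M)\cong D([0,1])$, which is nonempty and has no extreme point.
\end{exmpl}

\begin{exmpl}\label{notface}
\textbf{Not a Face.} Here we regard densities as absolutely continuous measures. Let $T_n=\prod_{j\geq n}\{\pm1\}$, with uniform measure $\nu_n$. Let $\Omega_n$ be the union of $T_n$ and atoms $(k,\pm)$ for $k<n$. The map $S_n$ sends a density on $T_{n+1}$ to the same function on $T_n$. It fixes the point masses at $(k,\pm)$ for $k<n$. It sends the point mass at $(n,\pm)$ to $\nu_n$ conditioned on the coordinate with index $n$ being $\pm1$. Identify the inverse limit with some $\HOM_w(\A,M)$.

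The point $x=(\nu_n)_n$ is extreme. Indeed, a point dominated by a multiple of $x$ charges no atoms. Its densities are then all the same function on $T_1$, and this function is constant by Kolmogorov's zero-one law.

Let $x_k^\pm$ be the point whose $n$th term is the point mass at $(k,\pm)$ for all $n>k$. The midpoint $x_k$ of $x_k^+$ and $x_k^-$ agrees with $x$ in the first $k$ terms, so $x_k\to x$. But the first term of $x_k^+$ has distance $1$ from $\nu_1$ for every $k$.

Write $x=[\pi]$. Choose $\pi_k\in x_k$ converging pointwise to $\pi$, and projections $p_k\in\pi_k(\A)'\cap M$ with $[p_k\pi_k]=x_k^+/2$. Then $p=(p_k)_\cU\in Q_\pi$ has trace $1/2$. If $Q_\pi$ were a factor, $p$ would be equivalent in $Q_\pi$ to the range projection of an intertwiner for $x/2$. By \eqref{ultra} we would get $x_k^+\to x$ along $\cU$, which is false.

So $[\pi]$ is extreme although $\pi(\A)'\cap M^\cU$ is not a factor. This disproves the converse of \cite[Theorem 5.12]{atk}. By (A3), the image of $\HOM_w(\A,M)$ in $\HOM(\A,M^\cU)$ is not a face.
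\end{exmpl}

\subsection{Classification up to Affine Isomorphism}

\begin{thm}\label{list}
Up to affine isomorphism, the sets $\HOM_w(\A,M)$ are exactly $D_{\FR{c},\FR{c}}$ and the sets $D_{\kappa,\lambda}$ with $\kappa\leq\aleph_0$ and $\lambda\in\{0,1,\FR{c}\}$.
\end{thm}

\begin{proof}
The empty set is $D_{0,0}$. Otherwise, give the vector lattice $V=C-C$ the norm $\|v\|_V=\tau(v_+)+\tau(v_-)$. It is complete because $K$ is closed under countable convex combinations. So $V$ is an abstract $L$-space. By Kakutani's representation theorem it is an $\ell^1$-sum of principal bands, each of which is an $L^1$-space. These bands are separable by Theorem \ref{interval}. Hence $K\cong D_{\kappa,\lambda}$ for some $\kappa$ and $\lambda$, and $\kappa,\lambda\leq\FR{c}$ because $K$ is Polish. Here $\kappa$ is the number of extreme points. A nonzero countable $\lambda$ may be replaced by $1$.

Suppose that $\kappa$ is uncountable. The $G_\delta$-set $\ext K$ then contains a Cantor set, so $\kappa=\FR{c}$. The Cantor set carries $\FR{c}$ mutually singular atomless probability measures. By \eqref{density} and the uniqueness in Theorem \ref{simplex}, their barycenters are disjoint in $V$ from one another and from every extreme point. Hence $\lambda=\FR{c}$.

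Suppose next that $\kappa$ is countable and $\lambda$ is not. Then $K$ contains an uncountable set $S$ of pairwise disjoint points. After discarding countably many, we may assume that $S$ has no isolated points in the topology of $K$.

The function $(x,x')\mapsto\tau(x\wedge x')$ is upper semicontinuous on $K\times K$. To see this, let $x_k\to x$ and $x_k'\to x'$, with $\tau(x_k\wedge x'_k)\to t$. Apply Proposition \ref{blocks} to $y_k=x_k\wedge x_k'$. The resulting limit has mass $t$, and it lies below both $x$ and $x'$ since $K^+$ is closed.

Therefore any two distinct points of $S$ have neighborhoods $O,O'$ with $\tau(x\wedge x')<\frac12$ on $O\times O'$. Repeat this inside $O$ and $O'$, using nested closures and diameters tending to $0$. We obtain a Cantor set in $K$ whose distinct points satisfy
\[\|x-x'\|_V=2-2\tau(x\wedge x')>1.\]
So $V$ has density character $\FR{c}$, and $\lambda=\FR{c}$.

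It remains to realize the list. The Cantor set $2^{\mathbb{N}}$ gives $D_{\FR{c},\FR{c}}\cong\HOM_w(C(2^{\mathbb{N}}),R)$, by (A2) and the case of uncountable $\kappa$. For countable $\kappa$, the nonempty sets $D_{\kappa,0}$ and $D_{\kappa,1}$ occur by Theorem \ref{realize}. An algebra without traces gives $D_{0,0}$.

Finally, let $\Omega_n$ be the union of $\kappa$ atoms and $\{0,1\}^n\times[0,1]$, and let $S_n$ forget the last digit. The limit consists of the probability measures on the union of the atoms and $2^{\mathbb{N}}\times[0,1]$ whose marginal on $[0,1]$ is absolutely continuous. It has exactly $\kappa$ extreme points, and it contains the $\FR{c}$ disjoint points $\delta_s\times dr$. So it is $D_{\kappa,\FR{c}}$.
\end{proof}

\section{Stabilization}\label{stab}

For an arbitrary separable II$_1$-factor $N$, (A4) places $\HOM_w(\A,N)$ inside the convex set $\HOM_w(\A,N\otimes M)$. The next theorem shows that neither this device nor any other functorial one removes the McDuff hypothesis.

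\begin{thm}\label{mcduff}
Let $N$ be a separable II$_1$-factor and let $M$ be McDuff. The following are equivalent:
\begin{enumerate}
\item $N$ is McDuff;
\item the image of $\HOM_w(\A,N)$ in $\HOM_w(\A,N\otimes M)$ is convex for $\A=C^*(\mathbb{F}_\infty)$;
\item this image is convex for every $\A$;
\item the sets $\HOM_w(\A,N)$ carry commutative idempotent binary operations that are preserved by precomposition with unital $*$-homomorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
((1)$\Rightarrow$(2)): The map $[\pi]\mapsto[\pi\otimes1]$ is affine by (A1).

\noindent((2)$\Rightarrow$(3)): Take a surjection $q:C^*(\mathbb{F}_\infty)\to\A$, and let $\pi,\rho:\A\to N$. By (2), $t[\pi q\otimes1]+(1-t)[\rho q\otimes1]=[\theta\otimes1]$ for some $\theta$. Then $\theta$ vanishes on $\ker q$, so $\theta=\theta'q$. Since $q$ is onto, $t[\pi\otimes1]+(1-t)[\rho\otimes1]=[\theta'\otimes1]$.

\noindent((3)$\Rightarrow$(4)): Take midpoints, using (A4) and (A1).

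\noindent((4)$\Rightarrow$(1)): Let $\FR{B}\subset N$ be a separable, weakly dense, unital $C^*$-subalgebra. Apply the operation to the classes of the two coordinate maps $\FR{B}\oplus\FR{B}\to N$, and call the result $[\Theta]$. Precomposing with the diagonal map and using idempotence, we see that $b\mapsto\Theta(b,b)$ is equivalent to the inclusion of $\FR{B}$. Precomposing with the flip $s$ and using commutativity, we get $\Theta\circ s\sim\Theta$.

After conjugating $\Theta$ inside $N^\cU$, we therefore have $\Theta(b,b)=b$, and $\Ad(u)\circ\Theta=\Theta\circ s$ for some unitary $u\in N^\cU$. Both $u$ and $p=\Theta(1,0)$ commute with $\FR{B}$, and $upu^*=p^\perp$. So $N'\cap N^\cU$ is not abelian, and $N$ is McDuff by \cite{mcduff}.
\end{proof}

\section{Open Questions}\label{oq}

Theorem \ref{simplex} and Proposition \ref{blocks} give necessary conditions on the topological convex set $\HOM_w(\A,M)$, while Theorems \ref{rangeR} and \ref{realize} give sufficient ones. We have not closed the gap between them.

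\begin{qn}
Which closed bounded simplices in separable Banach spaces are affinely homeomorphic to some $\HOM_w(\A,M)$?
\end{qn}

\noindent In the zero sets of Theorem \ref{rangeR}, every point has a representing measure on the extreme points. Example \ref{noext} shows that this fails for some targets.

\begin{qn}
For which McDuff factors $M$ is every point of every $\HOM_w(\A,M)$ the barycenter of a measure on the extreme points?
\end{qn}

\end{document}
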